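\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{result}{Result}

\title{\bf Optimal Quantum Anti-Cloning\\ with Any Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal machines which turn $N$ copies of an unknown $d$-level
pure state into $L$ clones and $M$ anti-clones, for all $d,N,L,M$ and any
non-negative weighting of the output fidelities. Clones and anti-clones can
be optimal together if and only if $L\ge N+M$. In every other case we give
the exact trade-off between them, for both single-copy and global fidelities.
As $M\to\infty$ the single-copy trade-off becomes the exact balance between
information gain and disturbance for $N$ copies in any dimension. None of
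these bounds can be exceeded by a probabilistic machine.
\end{abstract}

\section{Introduction}

A classical bit can be copied and it can be negated. An unknown quantum state
allows neither operation, since copying conflicts with linearity \cite{wz}
and the reversal of a spin is anti-unitary. Both can be approximated
\cite{bh,werner,bhw}. After Gisin and Popescu found that anti-parallel spins
indicate a direction better than parallel ones \cite{gp}, Song and Hardy
\cite{sh} asked for a machine which does both at once, turning one qubit into
a clone and a reversed copy, or anti-clone. They required the two outputs to
be equally good and obtained the fidelity $2/3$, which a measurement also
reaches.

Most of what is known about anti-clones comes from the symmetric cloner. For
qubits, its ancillas are optimal anti-clones \cite{bhw}, and the same holds
for the $1\to2$ cloner in any dimension \cite{bdps}. Brzi\'c, Grinko,
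Studzi\'nski and Quintino \cite{bgsq} have recently proved in general that
one isometry turns $N$ copies into $N+M$ optimal clones and $M$ optimal
anti-clones. An optimal $N\to L$ cloner thus supplies $L-N$ optimal
anti-clones at no cost. These results do not say what it costs to have more,
as the machine of \cite{sh} already does. Trade-offs among clones alone have
been studied in detail \cite{iag,krk,kay}, with explicit solutions for $N=1$
and $N=L-1$.

In this paper we solve the anti-cloning problem for all $d\ge2$ and
$N,L,M\ge1$, without requiring the outputs to be equally good. The input is
$\ket\psi^{\otimes N}$ with $\ket\psi\in\mathbb C^d$. Each of $L$ clones
should approximate $\ket\psi$, and each of $M$ anti-clones should approximate
the complex conjugate $\ket{\bar\psi}$. For a qubit, $\ket{\bar\psi}$ is the
reversed spin up to the fixed unitary $\sigma_y$.

In sect.~2 we obtain the optimal transformation for an arbitrary weighting of
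the outputs. The method is the eigenvalue bound of Fiur\'a\v sek
\cite{fiu1}, together with a positivity argument of the Lieb--Mattis type,
which Kay and co-workers applied to clones \cite{krk,kay}. In sect.~3 we
derive the exact trade-off curves for $L<N+M$, which are our main result, and
compare them with measurement. Probabilistic machines are treated in sect.~4,
and sect.~5 discusses related problems.

\section{Universal quantum anti-cloning}

We write $\psi=\ket\psi\bra\psi$. The projector onto the symmetric subspace
of $n$ qudits is $\Pi_n$, and its rank is $d_n=\binom{n+d-1}{n}$. It is the
average of the $n!$ permutation operators, and for the uniform measure
\begin{equation}
\int d\psi\;\psi^{\otimes n}=\Pi_n/d_n . \label{haar}
\end{equation}

A machine is any channel $\Phi$ from the symmetric subspace of $N$ qudits to
a set $C$ of $L$ clones and a set $B$ of $M$ anti-clones. For $S\subseteq C$
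and $T\subseteq B$, the fidelity of the outputs in $S\cup T$ is
\begin{equation}
F_{S,T}=\int d\psi\;\Tr\big[\Phi(\psi^{\otimes N})\,
(\psi^{\otimes S}\otimes\bar\psi^{\otimes T})\big],
\end{equation}
with the identity acting on the other outputs. We want to maximise a
\emph{score} $\sum\mu_{S,T}F_{S,T}$, where the weights $\mu_{S,T}\ge0$ are
not all zero. The attainable lists of fidelities form a compact convex set,
so these maxima determine which lists can be met or exceeded.

Let $A$ be $N$ reference qudits, maximally entangled with the input within
the symmetric subspace, and let $\rho$ be the state of $A$ and the outputs.
Then $\Phi(\psi^{\otimes N})=d_N\Tr_A[\bar\psi^{\otimes A}\rho]$, and the
score equals $\Tr\rho R$ with
\begin{equation}
R=\sum\mu_{S,T}R_{S,T},\qquad
R_{S,T}=d_N\int d\psi\;\bar\psi^{\otimes(A\cup T)}\otimes\psi^{\otimes S}.
\label{R}
\end{equation}
No machine can therefore score more than the largest eigenvalue $\Lambda$ of
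$R$. The operator $R$ is positive semidefinite and is supported on the
symmetric subspace of $A$. By (\ref{haar}) it is a non-negative combination
of partially transposed permutations, so its matrix elements in the standard
basis are non-negative.

To reach the bound we add spare outputs. Put
\begin{equation}
K=\max(L,N+M),
\end{equation}
and adjoin a set $C'$ of $K-L$ spare clones and a set $B'$ of $K-N-M$ spare
anti-clones. We let $R$ act on them as the identity, which leaves $\Lambda$
unchanged. There are now $K$ \emph{left} sites $A\cup B\cup B'$ and $K$
\emph{right} sites $C\cup C'$, and $R$ commutes with
$\bar U^{\otimes K}\otimes U^{\otimes K}$ for every unitary $U$. Each
bijection $\pi$ from the left to the right sites gives a vector fixed by
these rotations,
\begin{equation}
\ket\pi=\bigotimes_{i\ \rm left}\ket\Omega_{i,\pi(i)},\qquad
\ket\Omega=\sum_{m=1}^d\ket{mm}.
\end{equation}
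Let $\ket W$ be the unit vector along $\sum_\pi\ket\pi$.

We first show that $\ket W$ is not orthogonal to the eigenspace of $\Lambda$.
This eigenspace carries a representation of $U(d)$. Multiples of the identity
act trivially on it, because the two sides have equally many sites. Its
highest weights therefore lie in the root lattice, and every such
representation has a zero weight \cite[\S\S13.4, 21.3]{hum}. In other words,
the eigenspace contains a unit vector $\ket\xi$ fixed by all diagonal $U$.
This vector is supported on basis strings whose right half is a rearrangement
of their left half. Replace each of its amplitudes by its modulus. As $R$ has
non-negative elements, $\bra\xi R\ket\xi$ does not decrease, so the new
vector is still in the eigenspace. Since $\ket W$ has a positive amplitude on
every such string, the two vectors have a positive overlap. It follows that
\begin{equation}
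\ket\Psi\propto\lim_{n\to\infty}(R/\Lambda)^n\ket W \label{Psi}
\end{equation}
defines a unit eigenvector with eigenvalue $\Lambda$.

The elements of a partially transposed permutation are products of Kronecker
deltas. Contracting them with the deltas of $\ket\pi$ pairs the left and
right sites anew, with a factor $d$ for each closed loop. Hence
\begin{equation}
R\ket\pi=\sum_\sigma Q_{\sigma\pi}\ket\sigma,\qquad Q_{\sigma\pi}\ge0,
\label{Q}
\end{equation}
where the size of the matrix $Q$ does not depend on $d$. The cone generated
by the finitely many $\ket\pi$ is closed, so
$\ket\Psi=\sum c_\pi\ket\pi$ with $c_\pi\ge0$. The action of $R$ on the span
of the $\ket\pi$ is a quotient of $Q$, so $\Lambda$ is an eigenvalue of $Q$.
Conversely, a non-negative Perron eigenvector of $Q$ gives a non-zero
eigenvector of $R$. Thus $\Lambda$ is the spectral radius of $Q$.

Now take any unit vector $\ket\Psi$ in the span of the $\ket\pi$ which is
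symmetric in $A$, as (\ref{Psi}) is. Its reduced state on $A$ commutes with
every $\bar U^{\otimes N}$, and so equals $\Pi_N/d_N$ by Schur's lemma.
Therefore
\begin{equation}
\ket\psi^{\otimes N}\ \longrightarrow\
\sqrt{d_N}\,\big(\bra{\bar\psi}^{\otimes A}\otimes{\bf 1}\big)\ket\Psi
\label{V}
\end{equation}
extends to an isometry. It is covariant, so its fidelities are the same for
every input. We have proved the following.

\begin{result}
For every score, the maximum over all machines is the spectral radius of $Q$.
It is attained on every input by the isometry (\ref{V}) built from
(\ref{Psi}), which makes $K$ clones and $K-N$ anti-clones, followed by the
removal of the spare ones.
\end{result}

By (\ref{Psi}), any permutation of the left sites, or of the right sites,
which commutes with $R$ also fixes $\ket\Psi$. Suppose that $L\ge N+M$ and
that the score treats the clones alike. Then $\ket\Psi$ is symmetric in all
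$K$ right sites. Symmetrising any $\ket\pi$ over one whole side gives a
multiple of $\ket W$, so $\ket\Psi=\ket W$. This is Werner's $N\to K$ cloner
\cite{werner} with its ancillas, the isometry of \cite{bgsq}. It therefore
maximises all such scores at once.

The same vector maximises the joint fidelity $F_{C,B}$ also when $L<N+M$,
because $R_{C,B}$ is then symmetric in all the left sites. In either case
$F_{C,B}$ tests one whole side, and this test projects $\ket W$ onto
$\ket{\bar\psi}^{\otimes K}\ket\psi^{\otimes K}/\sqrt{d_K}$. Hence
\begin{equation}
\max F_{C,B}=d_N/d_{\max(L,N+M)} ,
\end{equation}
which can also be deduced from \cite{werner,bgsq}.

\section{Asymmetric quantum anti-cloning}

In this section $L<N+M$, so that $K=N+M$ and $B'$ is empty. We consider
scores which treat the clones alike and the anti-clones alike. Then
$\ket\Psi$ is symmetric within each of $A,B,C,C'$. Two bijections are related
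by these permutations exactly when they join the same number $k$ of sites of
$A$ to $C$. The possible values are
\begin{equation}
k_0\le k\le k_1,\qquad k_0=\max(0,L-M),\quad k_1=\min(N,L),
\end{equation}
and $k_1>k_0$. Let $e_k$ be the average of the $\ket\pi$ of type $k$, and let
$E$ be the span of the $e_k$. By sect.~2, every unit vector of $E$ defines a
machine, $R$ preserves $E$, and $\Lambda$ is the largest eigenvalue of $R$ on
$E$. Counting bijections gives
\begin{equation}
\ket W\propto\sum_kh_ke_k,\qquad
h_k=\binom Nk\binom M{L-k}\Big/\binom KL,\qquad \sum_kh_k=1 .
\end{equation}

We represent a vector of $E$ by the polynomial obtained on contracting the
sites of $A,B,C,C'$ with $x,y,z,z'\in\mathbb C^d$ respectively. With
$x\cdot z=\sum_m x_mz_m$,
\begin{equation}
e_k=(x\cdot z)^k\,(x\cdot z')^{N-k}\,(y\cdot z)^{L-k}\,(y\cdot z')^{M-L+k}.
\label{ek}
\end{equation}
For $d\ge2$ the four products can take arbitrary values, so the $e_k$ are
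linearly independent. We shall use the abbreviations
\begin{equation}
\begin{gathered}
D=N+L+d-1,\qquad \chi_k=k(D-k),\\
u_k=(N-k)(L-k),\qquad v_k=k(M-L+k).
\end{gathered}
\end{equation}
Note that $u_{k_1}=v_{k_0}=0$, and that $\chi_k$ increases strictly because
$2k_1<D$.

We call a pair of fidelities \emph{optimal} if no machine raises one of them
without lowering the other. By convexity, the optimal pairs are those which
maximise a score with two positive weights, together with the two limits in
which one weight vanishes.

\paragraph{Single-copy fidelities.}
Let $f$ be the mean fidelity of a single clone and $g$ that of a single
anti-clone. If $P_{ij}$ exchanges two sites, then
\begin{equation}
\Pi_{N+1}=\frac1{N+1}\Big({\bf 1}+\sum_{i=1}^NP_{i,N+1}\Big)\Pi_N .
\label{rec}
\end{equation}
The partial transpose of $P_{ij}$ is $\ket\Omega\bra\Omega_{ij}$, and
$d_N/d_{N+1}=(N+1)/(N+d)$. So (\ref{R}) gives
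\begin{equation}
f=\frac{1+\langle X\rangle/L}{N+d},\qquad
g=\frac{1+\langle Y\rangle/M}{N+d}, \label{fg}
\end{equation}
where
\begin{equation}
X=\sum_{i\in A,\,j\in C}\ket\Omega\bra\Omega_{ij},\qquad
Y=\sum_{i\in A,\,j\in B}P_{ij}.
\end{equation}

On polynomials $X=(x\cdot z)\Delta$, with
$\Delta=\sum_m\partial_{x_m}\partial_{z_m}$. The $z$-gradient of $e_k$ is
\[
k\,\frac{x\,e_k}{x\cdot z}+(L-k)\,\frac{y\,e_k}{y\cdot z}.
\]
Take the $x$-divergence and multiply by $x\cdot z$. The first term yields
$k(N+d-1)e_k$, and the second yields $k(L-k)e_k+u_ke_{k+1}$. Hence
\begin{equation}
Xe_k=\chi_ke_k+u_ke_{k+1}. \label{X}
\end{equation}
Each of the $NM$ terms of $Y$ exchanges the partners of a site of $A$ and a
site of $B$. This raises $k$ if the partners lie in $C'$ and $C$
respectively, lowers $k$ if they lie in $C$ and $C'$, and otherwise keeps it.
Hence
\begin{equation}
Ye_k=(NM-u_k-v_k)e_k+u_ke_{k+1}+v_ke_{k-1}. \label{Y}
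\end{equation}

For $a,b>0$ the score $aLf+bMg$ is governed by $aX+bY$. A positive rescaling
of the $e_k$ brings its matrix to the symmetric tridiagonal form
\begin{equation}
J_{kk}=a\chi_k+b(NM-u_k-v_k),\qquad
J_{k,k+1}=\sqrt{b(a+b)\,u_kv_{k+1}} . \label{J}
\end{equation}
The off-diagonal elements are positive, so the largest eigenvalue
$\lambda(a,b)$ is simple and depends smoothly on $a$ and $b$. The maximal
score is then differentiable, and its gradient $(Lf,Mg)$ identifies the
unique maximising pair.

\begin{result}
Let $L<N+M$, and let $\lambda(a,b)$ be the largest eigenvalue of (\ref{J}),
a matrix of order $\min(N,L,M,N+M-L)+1$. Every machine obeys
\begin{equation}
aLf+bMg\le\frac{aL+bM+\lambda(a,b)}{N+d}. \label{bound}
\end{equation}
The optimal pairs are the points
\begin{equation}
f=\frac{1+\partial_a\lambda/L}{N+d},\qquad
g=\frac{1+\partial_b\lambda/M}{N+d}\qquad(a,b>0)
\end{equation}
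and the two ends of this curve. They are attained by (\ref{V}) with
$\ket\Psi\propto\sum c_ke_k$, where
$(\lambda-J_{kk})c_k=(a+b)u_{k-1}c_{k-1}+bv_{k+1}c_{k+1}$.
\end{result}

On $E$, the largest eigenvalue of $X$ is simple with eigenvector $e_{k_1}$,
and that of $Y$ is simple with eigenvector $\ket W$. These vectors are not
parallel, so $\lambda(1,1)$ is smaller than the sum of the two eigenvalues.
Together with sect.~2, this shows that \emph{$f$ and $g$ can both be maximal
if and only if $L\ge N+M$.}

As an example take $d=N=L=M=2$ and $a=b=1$. The diagonal of $J$ is $(0,6,6)$
and both off-diagonal elements are $\sqrt8$. The characteristic polynomial is
$(\lambda-4)(\lambda^2-8\lambda-12)$, so
\begin{equation}
\max(f+g)=1+\sqrt7/4\approx1.661 .
\end{equation}
The symmetric $2\to4$ cloner with its ancillas gives $13/8$, and measuring
and preparing gives $3/2$.

\paragraph{Global fidelities.}
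Next let $F=F_{C,\emptyset}$ be the fidelity of all the clones together, and
$G=F_{\emptyset,B}$ that of all the anti-clones. By (\ref{haar}),
$R_{\emptyset,B}$ is $d_N/d_K$ times the symmetric projector on the left
sites. This projector sends every $e_k$ to a multiple of $\ket W$, so on $E$
\begin{equation}
R_{\emptyset,B}=\frac{d_N}{d_K}\ket W\bra W . \label{RB}
\end{equation}

To find $R_{C,\emptyset}$, sort the permutations of $A\cup C$ by the number
$j$ of sites which they move from $A$ into $C$. The fraction with a given $j$
is $\binom Nj\binom Lj/\binom{N+L}N$. After partial transposition, their
average acts on polynomials as
$\frac{(N-j)!\,(L-j)!}{N!\,L!}(x\cdot z)^j\Delta^j$. Since
$d_{N+L}\binom{N+L}N=d_N\binom DL$, we get
\begin{equation}
R_{C,\emptyset}=\binom DL^{-1}\sum_j\frac{(x\cdot z)^j\Delta^j}{(j!)^2}.
\end{equation}
Dividing (\ref{ek}) by $x\cdot z$ lowers each of $N,L,k$ by one. We can
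therefore iterate (\ref{X}), and we find that $(x\cdot z)^j\Delta^je_k$
equals $\prod_{i=0}^{j-1}(k-i)(D-k-i)\,e_k$ plus terms of larger $k$. So
$R_{C,\emptyset}$ is triangular, with the strictly increasing eigenvalues
\begin{equation}
\omega_k=\binom DL^{-1}\sum_j\binom kj\binom{D-k}j
=\binom Dk\Big/\binom DL . \label{omega}
\end{equation}
Both $X$ and $R_{C,\emptyset}$ are Hermitian, and both preserve each of the
subspaces ${\rm span}(e_k,\dots,e_{k_1})$. They are therefore diagonal in the
same orthonormal basis $\ket k$, with eigenvalues $\chi_k$ and $\omega_k$.

It remains to compute $p_k=|\langle k|W\rangle|^2$. Let $r$ and $l$ be the
right and left eigenvectors of the matrix (\ref{X}) for the eigenvalue
$\chi_k$, with $r_k=l_k=1$. Then $r_j=0$ for $j<k$, $l_j=0$ for $j>k$, and
\begin{equation}
r_{j+1}=\frac{u_jr_j}{\chi_k-\chi_{j+1}}\quad(j\ge k),\qquad
l_j=\frac{u_jl_{j+1}}{\chi_k-\chi_j}\quad(j<k).
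\end{equation}
In the basis $e_j$, the projector $\ket k\bra k$ has the matrix $rl^{\rm T}$.
Since $\langle W|e_j\rangle$ does not depend on $j$,
\begin{equation}
p_k=\Big(\sum_jr_j\Big)\Big(\sum_jl_jh_j\Big).
\end{equation}
We have $\chi_k-\chi_j=(k-j)(D-k-j)$ and $u_jh_j=v_{j+1}h_{j+1}$, so both
sums are terminating hypergeometric series. The Chu--Vandermonde identity
${}_2F_1(-n,\beta;\gamma;1)=(\gamma-\beta)_n/(\gamma)_n$, in which $(\cdot)_n$
is the rising factorial, gives
\begin{align}
\sum_jr_j&={}_2F_1(k-N,\,k-L;\,2k+1-D;\,1)
=\frac{(N-k+d-2)!\,(L-k+d-2)!}{(d-2)!\,(D-2k-1)!},\nonumber\\
\sum_j\frac{l_jh_j}{h_k}&={}_2F_1(-k,\,L-M-k;\,D-2k+1;\,1)
=\frac{(K+d-1)!\,(D-2k)!}{(K+d-1-k)!\,(D-k)!}.\nonumber
\end{align}
Therefore
\begin{equation}
p_k=h_k\,(D-2k)\,
\frac{(K+d-1)!\,(N-k+d-2)!\,(L-k+d-2)!}{(d-2)!\,(D-k)!\,(K+d-1-k)!}>0 .
\label{p}
\end{equation}

Choose phases so that $\ket W=\sum\sqrt{p_k}\ket k$. The score
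$aF+b(d_K/d_N)G$ corresponds to
$a\sum\omega_k\ket k\bra k+b\ket W\bra W$. Substitution shows that
\begin{equation}
\ket\Psi\propto\sum_k\frac{\sqrt{p_k}}{\nu-\omega_k}\ket k \label{Psinu}
\end{equation}
is an eigenvector with eigenvalue $a\nu$ whenever
$\sum_kp_k/(\nu-\omega_k)=a/b$. This equation matches the ratios $a/b>0$ one
to one with the values $\nu>\omega_{k_1}$. The matrix and the eigenvector
then have positive entries, so $a\nu$ is the largest eigenvalue and it is
simple. Taking expectations in (\ref{Psinu}) gives the trade-off in closed
form.

\begin{result}
Let $L<N+M$, and put $S_m(\nu)=\sum_{k=k_0}^{k_1}p_k(\nu-\omega_k)^{-m}$ with
$\omega_k$ and $p_k$ from (\ref{omega}) and (\ref{p}). The optimal pairs of
global fidelities are the points
\begin{equation}
F=\nu-\frac{S_1(\nu)}{S_2(\nu)},\qquad
G=\frac{d_N}{d_{N+M}}\,\frac{S_1(\nu)^2}{S_2(\nu)}
\qquad(\omega_{k_1}<\nu<\infty)
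\end{equation}
and the two ends of this curve. They are attained by (\ref{V}) with the
vector (\ref{Psinu}).
\end{result}

As $\nu\to\infty$ we recover the value $G=d_N/d_{N+M}$ of \cite{bgsq}. At the
other end the clones are optimal, and $G$ is reduced by the factor
$p_{k_1}<1$. There (\ref{p}) gives
\begin{equation}
(F,G)=\Big(1,\ \frac{d_{N-L}}{d_{N-L+M}}\Big)\ \ (L\le N),\qquad
(F,G)=\Big(\frac{d_N}{d_L},\ \frac{d_N\,d_{L-N}}{d_L\,d_M}\Big)\ \ (L\ge N).
\end{equation}
So the threshold $L\ge N+M$ holds for global fidelities as well.

\paragraph{One input copy.}
For $N=1$ and $L\le M$ the space $E$ is a plane. By (\ref{X}) and (\ref{Y}),
$X=(L+d-1)\ket1\bra1$ and $Y=(M+1)\ket W\bra W-{\bf 1}$ on this plane. The
optimal $\ket\Psi$ lies between $\ket1$ and $\ket W$, so its angles to them
add up to $\arccos\sqrt{p_1}$. With (\ref{fg}) and (\ref{p}), the optimal
pairs satisfy
\begin{multline}
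\arccos\sqrt{\frac{L[(d+1)f-1]}{L+d-1}}
+\arccos\sqrt{\frac{M[(d+1)g-1]+1}{M+1}}\\
=\arccos\sqrt{\frac{L(M+d)}{(M+1)(L+d-1)}} . \label{one}
\end{multline}
In the setting of \cite{sh}, $d=2$ and $L=M=1$. In terms of the shrinking
factors $\eta_1=2f-1$ and $\eta_2=2g-1$, (\ref{one}) is the arc of the
ellipse
\begin{equation}
\eta_1^2-\eta_1\eta_2+\eta_2^2=\eta_1-\eta_2
\end{equation}
from $(2/3,1/3)$, which is the cloner of \cite{bh} with its ancilla, to
$(1,0)$. The point $(1/3,1/3)$ of Song and Hardy has the best possible
anti-clone, but its clone has only half the Bloch length compatible with that
anti-clone.

\paragraph{Comparison with measurement.}
Return to general $N$. From (\ref{X}) and $\chi_k+u_k=NL+k(d-1)$ we get
\[
\bra WX\ket W=\sum_kh_k(\chi_k+u_k)=NL\Big(1+\frac{d-1}K\Big).
\]
The end $a\to0$ of the curve in Result~2 is therefore
\begin{equation}
g=\frac{N+1}{N+d},\qquad f=g+\frac{N(d-1)}{(N+M)(N+d)} . \label{gap}
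\end{equation}
This $g$ is the fidelity of optimal state estimation. The clones exceed it
for every finite $M$, by an amount which vanishes as $M\to\infty$.

In fact the whole curve turns into a statement about measurement. Consider an
instrument which acts on $\ket\psi^{\otimes N}$ and returns $L$ clones of
fidelity $f$ together with a classical guess $\ket\phi$. Let $g_{\rm est}$ be
the mean of $|\langle\phi|\psi\rangle|^2$. Preparing
$\ket{\bar\phi}^{\otimes M}$ makes it a machine with $g=g_{\rm est}$, for any
$M$.

Conversely, the anti-clones of a machine from $E$ lie in the symmetric
subspace. Measure them with the POVM $d_M\bar\phi^{\otimes M}d\phi$ and guess
$\ket\phi$. This leaves $f$ unchanged, and (\ref{haar}) and (\ref{rec}) give
$g_{\rm est}=(1+Mg)/(M+d)$. Hence the supremum of $aLf+bg_{\rm est}$ is the
limit, as $M\to\infty$, of the maximum of $aLf+bg$. We obtain it by replacing
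$b$ with $b/M$ in (\ref{J}) and (\ref{bound}).

\begin{result}
For all $d,N,L$ and $a,b>0$, the supremum of $aLf+bg_{\rm est}$ over all
instruments is $(aL+b+\lambda_\infty)/(N+d)$. Here $\lambda_\infty$ is the
largest eigenvalue of the symmetric tridiagonal matrix, indexed by
$0\le k\le\min(N,L)$, with
\begin{equation}
J^\infty_{kk}=a\chi_k+b(N-k),\qquad
J^\infty_{k,k+1}=\sqrt{ab\,(k+1)(N-k)(L-k)} .
\end{equation}
\end{result}

For $L=N$ this is the balance between information and disturbance. It was
found by Banaszek for $N=1$ \cite{ban}, and by Banaszek and Devetak for $N$
qubits \cite{bd}. The idea of reaching such a balance through infinitely many
outputs was used with clones, for $N=1$, in \cite{iag,jy}.

\section{Probabilistic quantum anti-cloning}

One may also let the machine fail, and judge it only when it announces
success. Then $\Phi$ is completely positive and does not increase the trace.
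The operator $\rho$ of sect.~2 is no longer normalised, and by (\ref{haar})
its trace is the mean probability of success. The score conditioned on
success is
\begin{equation}
\frac{\Tr\rho R}{\Tr\rho}\le\Lambda .
\end{equation}
A deterministic machine already attains $\Lambda$. Results~1--4 therefore
hold unchanged for probabilistic machines, however small the probability of
success. For symmetric universal cloning this was observed in \cite{fiu2}.

Failure does help when the input belongs to a known linearly independent set
$\ket{\psi_1},\dots,\ket{\psi_n}$. For two states, Song and Hardy showed that
exact anti-cloning succeeds more often than unambiguous discrimination. A
short application of the method of Duan and Guo \cite{dg} extends this to any
$n$.

Let $\Gamma_{ij}=\langle\psi_i|\psi_j\rangle$, and suppose that the states
are not all orthogonal. The least eigenvalue $\gamma$ of $\Gamma$ then lies
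in $(0,1)$. It is the largest common probability with which the states can be
identified without error \cite{dg,chefles}. The targets
$\ket{\psi_i}^{\otimes L}\ket{\bar\psi_i}^{\otimes M}$ have overlaps
$\Theta_{ij}=\Gamma_{ij}^L\bar\Gamma_{ij}^M$. Consider
\begin{equation}
\ket{\psi_i}\ \longrightarrow\
\sqrt q\,\ket{\psi_i}^{\otimes L}\ket{\bar\psi_i}^{\otimes M}
\ket{\alpha_i}\ket{\rm yes}+\ket{\beta_i}\ket{\rm no},
\end{equation}
where the $\ket{\alpha_i}$ are unit vectors. Vectors $\ket{\beta_i}$ which
make this an isometry exist if the matrix
$\Gamma_{ij}-q\,\Theta_{ij}\langle\alpha_i|\alpha_j\rangle$ is positive
semidefinite. For $i\ne j$ choose
$\langle\alpha_i|\alpha_j\rangle=\epsilon\,\Gamma_{ij}/\Theta_{ij}$, or zero
if $\Gamma_{ij}=0$. This is a valid Gram matrix for small $\epsilon>0$. The
condition becomes $\Gamma\ge q[(1-\epsilon){\bf 1}+\epsilon\Gamma]$, which
holds for
\begin{equation}
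q=\frac{\gamma}{1-\epsilon(1-\gamma)}>\gamma .
\end{equation}
Thus exact anti-cloning is strictly more efficient than discrimination for
every such set and all finite $L$ and $M$.

\section{Discussions}

We have found the optimal universal anti-cloners for all numbers of inputs
and outputs in every dimension. Up to $L-N$ optimal anti-clones cost the
clones nothing, and Results~2 and~3 give the exact cost of any more.

The form of (\ref{fg}) also explains the agreement with measurement noticed
in \cite{sh}. An optimal anti-clone needs only to be symmetric with the
reference qudits. Any number of anti-clones can share this property, so their
fidelity is that of a measurement \cite{bhw,bgsq}. Requiring equal fidelities
holds the clones down to the same value and hides the advantage (\ref{gap}).

There is a further link with ordinary cloning. Let $X'$ be defined like $X$,
with $C'$ in place of $C$. The operator $\ket\Omega\bra\Omega_{ij}$ multiplies
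$\ket\pi$ by $d$ if $\pi(i)=j$, and otherwise acts on it as the exchange of
$i$ and $\pi^{-1}(j)$. Summing over $i\in A$ and all right sites $j$ gives
$X+X'=N(N+d-1)+Y$ on $E$. This is a form of van Enk's conservation relation
between cloning and the universal NOT \cite{enk}. It follows that $aX+bY$
differs from $(a+b)X+bX'$ by a constant. The matrix (\ref{J}) thus also gives
the single-copy trade-off between two groups of clones, the problem of
\cite{iag}, for every $N$ and $d$.

Some questions remain. When each output has its own weight, Result~1 is exact
but $Q$ is large, and we have no efficient way to find its spectral radius.
Kay meets the same difficulty for clones alone \cite{kay}. Our argument also
uses the irreducibility of the input space. This fails when the input
contains anti-parallel spins, and it fails for mixed states, where the number
of copies needed for cloning or for transposition has recently been found
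\cite{fgss}. The exact trade-off in those settings is not addressed here.

\begin{thebibliography}{99}
\bibitem{wz} W.~K. Wootters and W.~H. Zurek, Nature {\bf 299}, 802 (1982).
\bibitem{bh} V. Bu\v zek and M. Hillery, Phys. Rev. A {\bf 54}, 1844 (1996).
\bibitem{werner} R.~F. Werner, Phys. Rev. A {\bf 58}, 1827 (1998);
M. Keyl and R.~F. Werner, J. Math. Phys. {\bf 40}, 3283 (1999).
\bibitem{bhw} V. Bu\v zek, M. Hillery and R.~F. Werner,
Phys. Rev. A {\bf 60}, R2626 (1999), quant-ph/9901053.
\bibitem{gp} N. Gisin and S. Popescu, Phys. Rev. Lett. {\bf 83}, 432 (1999).
\bibitem{sh} D.~D. Song and L. Hardy, {\it Quantum anti-cloning},
quant-ph/0001105.
\bibitem{bdps} F. Buscemi, G.~M. D'Ariano, P. Perinotti and M.~F. Sacchi,
Phys. Lett. A {\bf 314}, 374 (2003).
\bibitem{bgsq} V. Brzi\'c, D. Grinko, M. Studzi\'nski and M.~T. Quintino,
{\it Optimal physical approximations of pure-state cloning and transposition
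are complementary channels}, arXiv:2603.23628.
\bibitem{iag} S. Iblisdir, A. Ac\'{\i}n and N. Gisin,
{\it Generalised asymmetric quantum cloning machines}, quant-ph/0505152.
\bibitem{krk} A. Kay, R. Ramanathan and D. Kaszlikowski,
{\it Optimal asymmetric quantum cloning}, arXiv:1208.5574.
\bibitem{kay} A. Kay, {\it Optimal universal quantum cloning: asymmetries and
fidelity measures}, arXiv:1407.4951.
\bibitem{fiu1} J. Fiur\'a\v sek, Phys. Rev. A {\bf 64}, 062310 (2001).
\bibitem{hum} J.~E. Humphreys, {\it Introduction to Lie Algebras and
Representation Theory} (Springer, 1972).
\bibitem{ban} K. Banaszek, Phys. Rev. Lett. {\bf 86}, 1366 (2001).
\bibitem{bd} K. Banaszek and I. Devetak, Phys. Rev. A {\bf 64}, 052307 (2001).
\bibitem{jy} M. Jiang and S. Yu, {\it Extremal asymmetric universal cloning
machines}, arXiv:1202.1633.
\bibitem{fiu2} J. Fiur\'a\v sek, Phys. Rev. A {\bf 70}, 032308 (2004).
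\bibitem{dg} L.-M. Duan and G.-C. Guo, Phys. Rev. Lett. {\bf 80}, 4999 (1998).
\bibitem{chefles} A. Chefles, Phys. Lett. A {\bf 239}, 339 (1998).
\bibitem{enk} S.~J. van Enk, {\it Relations between cloning and the universal
NOT from conservation laws}, quant-ph/0503140.
\bibitem{fgss} M. Fanizza, D. Grinko, T. Scharnhorst and J. Spilecki,
{\it Optimal cloning of mixed states}, arXiv:2608.27298;
S. Jeon, V. Sohn and C. Oh, {\it Optimal copy complexity of quantum state
cloning}, arXiv:2608.24484.
\end{thebibliography}

\end{document}
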